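\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\OS}{\operatorname{OrientSh}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Oriented shadowing and $\Omega$-stability]{A simple proof that robust oriented shadowing implies $\Omega$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C50.}
\keywords{Vector fields; oriented shadowing; $\Omega$-stability; chain classes.}

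\begin{abstract}
Gan, Li and Tikhomirov proved that a vector field is $\Omega$-stable if all vector fields $C^1$-close to it have the oriented shadowing property. We give a simpler proof, which does not use the connecting lemma, homoclinic bifurcations, or the Gan--Wen theorem on star flows. Singularities are handled by counting dimensions, and the other chain classes by the convexity of their sets of invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the shadowing property if its approximate orbits are followed by true ones. Structurally stable systems have this property (see the monograph \cite{P}), and one expects a converse when the property survives all $C^1$-small perturbations. Such a converse was proved by Sakai \cite{S} for diffeomorphisms, and by Lee and Sakai \cite{LS} for vector fields without singularities.

In the presence of singularities the converse fails: Pilyugin and Tikhomirov \cite{PT} found a vector field which has the oriented shadowing property robustly and is not structurally stable. Gan, Li and Tikhomirov \cite{GLT} showed that robust oriented shadowing still implies $\Omega$-stability.

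The proof in \cite{GLT} starts from the deep theorem of Gan and Wen \cite{GW}, by which a star vector field is $\Omega$-stable unless periodic orbits of nearby fields accumulate on a singularity. At such a singularity the uniform connecting lemma creates a homoclinic orbit. A Shilnikov bifurcation then leads to a dominated splitting at the singularity, and cone estimates in a linear model rule out shadowing. Later Bagherzad and Lee \cite{BL} treated locally maximal chain transitive sets, using the same splitting and a similar model. Wen and Wen \cite{WW} proved the stronger result that a star vector field with shadowing on its chain recurrent set is $\Omega$-stable. Their argument goes through singular hyperbolicity and the extended linear Poincar\'e flow.

In this paper we prove the theorem of \cite{GLT} by two short arguments.

The first concerns a singularity $\sigma$ whose chain class is not a point. Shadowing gives a homoclinic orbit $\Gamma$. Since $\dim W^s(\sigma)+\dim W^u(\sigma)=\dim M$, no homoclinic orbit is transverse, so a generic perturbation that keeps $\Gamma$ destroys all the others. After that, no orbit can shadow a pseudo orbit which runs twice along $\Gamma$. The eigenvalues at $\sigma$ play no role beyond hyperbolicity. This one-page argument already replaces everything that \cite{GLT} adds to \cite{GW} and \cite{PT} (Remark~\ref{rem.GW}).

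The second argument replaces the use of \cite{GW}. On a chain class without singularities, shadowing and the closing lemma make \emph{every} invariant measure, ergodic or not, a limit of periodic measures of nearby fields. Liao's classical estimates for periodic orbits then assign an index to each measure. The set of measures is convex, so the index is constant, and hyperbolicity follows.

Several ingredients are known. Obtaining a homoclinic orbit by shadowing, and a second one by running twice along the first, appears in \cite{BL,WW}; Arbieto, L\'opez, Rego and S\'anchez \cite{ALRS} use any number of turns. By itself this gives no contradiction, as Murakami's example \cite{Mu} shows. We combine it with the Kupka--Smale argument, carried out relative to $\Gamma$. The ordinary Kupka--Smale theorem was used against shadowing by Abdenur and D\'iaz \cite{AD}, and genericity among vector fields that agree on a compact set is studied in \cite{GXYZ}. Approximation of measures by shadowing goes back to Sigmund \cite{Si}; see \cite{LO} for maps without hyperbolicity. Testing uniform contraction on invariant measures by closing orbits is due to Ma\~n\'e \cite{Ma}. What we add here is the use of convexity to make the index constant.

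Section~\ref{secDef} contains the definitions and the statement. In Section~\ref{secStar} we prove the star property and quote Liao's estimates. In Section~\ref{secProof} we reduce the theorem to two lemmas. The first is proved in Section~\ref{secSing}, and the second in Sections~\ref{secApprox} and~\ref{secHyp}.

\section{Definitions and main result}\label{secDef}

Throughout, $M$ is a closed smooth Riemannian manifold of dimension $n$, and $\X^1(M)$ is the separable Banach space of $C^1$ vector fields on $M$. Interiors in this space are written $\Int^1$. The flow of $X$ is $\phi_t=\phi^X_t$, and the orbit of $x$ is $\Orb(x)$.

A \emph{$d$-pseudo orbit} is any map $g:\R\to M$ with $\dist(g(t+\tau),\phi_\tau(g(t)))<d$ whenever $t\in\R$ and $0\le\tau\le1$. The orbit of $z$ \emph{$\e$-shadows} $g$ if
\begin{equation}\label{eqSh}
\dist(g(t),\phi_{h(t)}(z))\le\e,\qquad t\in\R,
\end{equation}
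for some increasing homeomorphism $h$ of $\R$ fixing $0$. The field $X$ has the \emph{oriented shadowing property}, written $X\in\OS(M)$, if for each $\e>0$ there is $d>0$ such that all $d$-pseudo orbits are $\e$-shadowed. It is \emph{$\Omega$-stable} if, for each $Y$ close to $X$ in $\X^1(M)$, some homeomorphism between the nonwandering sets of $X$ and $Y$ takes oriented orbits to oriented orbits.

\begin{thm}[Gan, Li and Tikhomirov]\label{thm.main}
If $X\in\Int^1(\OS(M))$, then $X$ is $\Omega$-stable.
\end{thm}

A \emph{$\delta$-chain} is a concatenation of orbit segments of duration at least $1$, with jumps smaller than $\delta$. We call it \emph{fine} when $\delta$ is small. Given $d$, every sufficiently fine chain defined on $\R$ is a $d$-pseudo orbit.

Write $x\sim y$ if arbitrarily fine chains lead from $x$ to $y$ and from $y$ to $x$. This is a closed equivalence relation on the compact \emph{chain recurrent set} $\CR(X)=\{x:x\sim x\}$. Its classes, the \emph{chain classes}, are compact and invariant, and any two points of a class are joined by arbitrarily fine chains inside that class \cite{C}.

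\section{Star vector fields}\label{secStar}

We write $X\in\X^*(M)$, and call $X$ a \emph{star vector field}, if all fields in some $C^1$ neighborhood of $X$ have only hyperbolic singularities and periodic orbits. The next lemma is from \cite{PT}; we include a proof.

\begin{lem}\label{lem.star}
Every $X\in\Int^1(\OS(M))$ is a star vector field.
\end{lem}

\begin{proof}
The interior is open, so it suffices to show that $X$ itself has no nonhyperbolic singularity or periodic orbit $\gamma$. Suppose it has one. We first make the field linear near $\gamma$. Let $\chi$ be a smooth compactly supported function on $\R$, equal to $1$ near $0$.

If $\gamma$ is a singularity, take coordinates $v$ centered at $\gamma$, put $A=DX(0)$, and replace $X$ by $X+\chi(|v|/r)(Av-X)$. The change is $C^1$-small for small $r$.

If $\gamma$ is periodic, of period $\pi$, then it is a $C^2$ curve and has $C^2$ tubular coordinates $(\theta,v)\in\R\times\R^{n-1}$. Here $\gamma=\{v=0\}$, and $(\theta+\pi,v)$ is identified with $(\theta,Jv)$ for an orthogonal matrix $J$. Write $X=a\cdot(1,b)$, where $a>0$ and $b$ are $C^1$ and $b(\theta,0)=0$. Orbits are the graphs of solutions of $v'=b(\theta,v)$, and the linear equation with matrix $A_0(\theta)=\partial_vb(\theta,0)$ has a multiplier of modulus $1$. Smooth $A_0$ by convolution, and add a small multiple of the identity so that the resulting matrix $A(\theta)$ still has such a multiplier. Replace $b$ by $b+\chi(|v|/r)(A(\theta)v-b)$. The $C^1$ size of the change is $O(\sup\|A-A_0\|)+o(1)$ as $r\to0$.

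In both cases we get $Y\in\OS(M)$ whose orbits near $\gamma$ are given by a linear equation $v'=Av$ having a nonzero solution bounded on $\R$. On the finite-dimensional space of bounded solutions, $\sup|v|$ and $|v(\theta)|$ are equivalent norms. By periodicity, the equivalence is uniform in $\theta$. Hence there are $K>0$ and an open neighborhood $V$ of $\gamma$ such that each $Y$-orbit $O\subset V$ satisfies
\begin{equation}\label{eqK}
\sup_{x\in O}\dist(x,\gamma)\le K\inf_{x\in O}\dist(x,\gamma).
\end{equation}
Fix a bounded solution $v\ne0$ so small that the orbits $O_\tau$ given by $\tau v$, $0\le\tau\le1$, lie in a compact subset of $V$. By \eqref{eqK}, $O_1$ is at positive distance from $O_0=\gamma$. Increasing $\tau$ in small steps, we obtain arbitrarily fine chains that follow $O_0$ in the past and $O_1$ in the future. For small $\e$, an orbit that $\e$-shadows such a chain lies in $V$ and comes $\e$-close to both $O_0$ and $O_1$. This contradicts \eqref{eqK}.
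\end{proof}

At a regular point $x$, let $N_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t=\psi^X_t:N_x\to N_{\phi_t(x)}$ is $D\phi_t$ followed by the orthogonal projection. A compact invariant set without singularities is hyperbolic if and only if, over it, $N$ is the sum of two continuous invariant bundles, one uniformly contracted and one uniformly expanded by $\psi_t$ \cite[Proposition~1.1]{D}. For a hyperbolic periodic orbit we denote these bundles by $N^s$ and $N^u$.

For a linear map $B$, put $m(B)=\min_{|v|=1}|Bv|$. Here and below, an inequality that involves a zero bundle is to be omitted. The following estimates are due to Liao \cite{L}; see also \cite[Theorem~2.2]{CLYZ}.

\begin{thm}\label{thm.Liao}
For $X\in\X^*(M)$ there are a $C^1$ neighborhood $\U$ and numbers $\eta,T>0$ such that, if $Y\in\U$ and $x$ is a periodic point of $Y$ of period $\pi>T$, then
\begin{equation}\label{eqDom}
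\|\psi^Y_t|_{N^s(x)}\|\le e^{-2\eta t}\,m(\psi^Y_t|_{N^u(x)})\qquad\text{for all }t\ge T,
\end{equation}
and, with $x_k=\phi^Y_{kT}(x)$,
\[
\prod_{k=0}^{[\pi/T]-1}\|\psi^Y_T|_{N^s(x_k)}\|\le e^{-\eta\pi},\qquad
\prod_{k=0}^{[\pi/T]-1}m(\psi^Y_T|_{N^u(x_k)})\ge e^{\eta\pi}.
\]
\end{thm}

Let $\mu_\gamma$ denote the invariant probability measure on a periodic orbit $\gamma$. Taking logarithms in the last two inequalities and integrating over $x\in\gamma$, we get
\begin{equation}\label{eqInt}
\int\log\|\psi^Y_T|_{N^s}\|\,d\mu_\gamma\le-\eta T,\qquad
\int\log m(\psi^Y_T|_{N^u})\,d\mu_\gamma\ge\eta T.
\end{equation}

\section{Proof of Theorem~\ref{thm.main}}\label{secProof}

The theorem rests on two lemmas, whose proofs occupy the remaining sections.

\begin{lem}\label{lem.sing}
If $X\in\Int^1(\OS(M))$, then the chain class of each singularity $\sigma$ is $\{\sigma\}$.
\end{lem}

\begin{lem}\label{lem.hyp}
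If $X\in\X^*(M)\cap\OS(M)$, then each chain class without singularities is hyperbolic.
\end{lem}

We use the classical sufficient condition for $\Omega$-stability.

\begin{thm}[\cite{FS,PS}]\label{thm.Omega}
If $\CR(X)$ is hyperbolic, then $X$ satisfies Axiom~A$'$ and the no-cycle condition, and hence is $\Omega$-stable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemmas~\ref{lem.star}, \ref{lem.sing} and~\ref{lem.hyp}, every chain class $C$ is hyperbolic. So $C$ has a compact neighborhood $V$ whose maximal invariant set is hyperbolic. Since the relation $\sim$ is closed, every chain class that comes close enough to $C$ lies in $V$. By compactness, finitely many hyperbolic sets cover $\CR(X)$. Thus $\CR(X)$ is hyperbolic, and Theorem~\ref{thm.Omega} applies.
\end{proof}

\begin{rem}\label{rem.GW}
A reader willing to use \cite{GW}, as is done in \cite{GLT}, can stop after Section~\ref{secSing}. Indeed, suppose that periodic orbits of fields $Y_k\to X$ accumulate on a hyperbolic singularity $\sigma$. They leave a fixed neighborhood of $\sigma$, so any Hausdorff limit of a subsequence accumulating on $\sigma$ is a chain transitive set larger than $\{\sigma\}$. Lemma~\ref{lem.sing} excludes this.
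\end{rem}

\section{The proof of Lemma~\ref{lem.sing}}\label{secSing}

Let $\sigma$ be a hyperbolic singularity of $X$. A regular orbit is \emph{homoclinic} if it tends to $\sigma$ in both time directions. Fix a closed ball $U$ centered at $\sigma$, so small that every half-orbit contained in $U$ tends to $\sigma$ and the only full orbit in $U$ is $\{\sigma\}$. Let $W^s_\loc,W^u_\loc\subset U$ be local stable and unstable manifolds. They are open $C^1$ discs, positively and negatively invariant respectively, and their dimensions add up to $n$. All this remains true, with the same discs, for any field equal to $X$ on $U$.

We need the parametric transversality theorem \cite[Theorem~19.1]{AR} in the case where $C^1$ smoothness suffices.

\begin{thm}\label{thm.trans}
Let $\cZ$ be a separable Banach space, and let $P,W$ be $C^1$ submanifolds of $M$ with $\dim P+\dim W\le n$. If a $C^1$ map $G:\cZ\times P\to M$ is transverse to $W$, then $G(Z,\cdot)$ is transverse to $W$ for a residual set of $Z\in\cZ$.
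\end{thm}

\begin{lem}\label{lem.one}
Let $\Gamma$ be a homoclinic orbit of $\sigma$. There are fields $Y$ arbitrarily $C^1$-close to $X$, equal to $X$ on $U\cup\Gamma$, for which $\Gamma$ is the only homoclinic orbit of $\sigma$.
\end{lem}

\begin{proof}
Let $\cZ\subset\X^1(M)$ be the closed subspace of fields that vanish on the compact set $U\cup\Gamma$. Put $P=W^u_\loc\setminus\overline\Gamma$, an open subset of $W^u_\loc$. For each integer $k\ge1$ consider the $C^1$ map
\[
G_k:\cZ\times P\to M,\qquad G_k(Z,y)=\phi^{X+Z}_k(y).
\]

We claim that $G_k$ is transverse to $W^s_\loc$. Suppose $G_k(Z,y)\in W^s_\loc$, and write $\phi$ for the flow of $X+Z$. The orbit of $y$ is homoclinic and differs from $\Gamma$. It has to leave $U$, so there is $t_0\in(0,k)$ with $q=\phi_{t_0}(y)\notin U\cup\Gamma$. The derivative of $G_k$ in a direction $\zeta\in\cZ$ is
\[
\int_0^k D\phi_{k-t}(\phi_t(y))\,\zeta(\phi_t(y))\,dt.
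\]
Take $\zeta=\rho w$, where $w$ is any smooth field and $\rho\ge0$ is a bump function at $q$ with $\int_0^k\rho(\phi_t(y))\,dt=1$. The map $t\mapsto\phi_t(y)$ is injective. So, as the support of $\rho$ shrinks to $q$, the integral tends to $D\phi_{k-t_0}(q)w(q)$, which is an arbitrary vector. The image of the derivative is therefore a dense linear subspace of the tangent space, that is, all of it. This proves the claim.

By Theorem~\ref{thm.trans} and Baire's theorem, there are arbitrarily small $Z\in\cZ$ such that, for $Y=X+Z$ and every $k$, the manifold $\phi^Y_k(P)$ is transverse to $W^s_\loc$. These manifolds have complementary dimensions, and at a common point both would be tangent to the nonzero vector $Y$. Hence they are disjoint. But a homoclinic orbit of $Y$ other than $\Gamma$ would meet $\phi^Y_k(P)\cap W^s_\loc$ for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.sing}]
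By Lemma~\ref{lem.star}, $\sigma$ is hyperbolic. We always take $\e$ smaller than the radius of $U$. Then, if a chain tends to $\sigma$ in both time directions, any orbit that $\e$-shadows it is either homoclinic or equal to $\{\sigma\}$.

Suppose that $y\sim\sigma$ and $y\ne\sigma$. Take a fine chain from $\sigma$ to $y$ and back, extend it by resting at $\sigma$, and shadow it with $\e<\dist(y,\sigma)$. This gives a homoclinic orbit $\Gamma=\Orb(p)$. By Lemma~\ref{lem.one}, there is $Y\in\OS(M)$, equal to $X$ on $U\cup\Gamma$, for which $\sigma$ has no other homoclinic orbit.

We now work with the flow of $Y$. Choose a new $\e>0$ such that
\begin{equation}\label{eqEps}
\dist(\phi_t(p),p)>\e\ \text{ for }|t|\ge1,\qquad
\dist(\phi_t(p),\sigma)>\e\ \text{ for }|t|\le1.
\end{equation}
Consider the chain that follows $\phi_{(-\infty,L)}(p)$, rests at $\sigma$ for a unit of time, and then follows $\phi_{[-L,\infty)}(p)$. For large $L$ it is $\e$-shadowed. The shadowing orbit comes $\e$-close to $p$, so it is homoclinic, and hence it is $\Gamma$.

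The chain visits $p,\sigma,p$ in this order. Since the reparametrization is increasing, there are $t_1<t_2<t_3$ such that $\phi_{t_1}(p)$ and $\phi_{t_3}(p)$ are $\e$-close to $p$, while $\phi_{t_2}(p)$ is $\e$-close to $\sigma$. By \eqref{eqEps} we have $|t_1|<1$, $|t_3|<1$ and $|t_2|>1$, which is impossible.
\end{proof}

\section{Periodic approximation of invariant measures}\label{secApprox}

We use the $C^1$ closing lemma in the following local form.

\begin{thm}\label{thm.closing}
Let $\Lambda$ be a nonempty compact invariant set of $X$ without singularities, and let $V$ be a neighborhood of $\Lambda$. Then there are fields arbitrarily $C^1$-close to $X$ with a periodic orbit contained in $V$.
\end{thm}

This is what Pugh's construction \cite{Pu} gives at a recurrent point of $\Lambda$. It is also immediate from the ergodic version \cite{W} (see \cite[Lemma~3.8]{YZ}), applied to any ergodic measure on $\Lambda$.

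\begin{lem}\label{lem.approx}
Let $X\in\OS(M)$, let $C$ be a chain class without singularities, and let $\mu$ be an invariant probability measure on $C$. Then there are fields $Y_k\to X$ in $\X^1(M)$ with periodic orbits $\gamma_k$ such that $\gamma_k\to C$ in the Hausdorff metric and $\mu_{\gamma_k}\to\mu$ weakly.
\end{lem}

\begin{proof}
Fix a continuous map $f:M\to\R^l$ and $\alpha>0$. Call a finite chain or orbit segment \emph{$\alpha$-good} if its Hausdorff distance from $C$ is less than $\alpha$, and the time average of $f$ along it differs from $\int f\,d\mu$ by less than $\alpha$. Since $f$ and $\alpha$ are arbitrary, it suffices to find fields arbitrarily close to $X$ with a $4\alpha$-good periodic orbit.

\smallskip\noindent
\emph{Step 1. There are arbitrarily fine closed $\alpha$-good chains in $C$.}

Approximate $\mu$ by a finite convex combination $\sum c_j\mu_j$ of ergodic measures on $C$, with $c_j>0$. By Birkhoff's theorem, there are points $x_j\in C$ along whose forward orbits the averages of $f$ tend to $\int f\,d\mu_j$. For any $\delta<\alpha$, fix a closed $\delta$-chain in $C$ whose segments start at the points of a $\delta$-dense subset of $C$. Join the segments $\phi_{[0,c_jR]}(x_j)$ cyclically by pieces of this chain, each making between one and two full turns. We get a closed $2\delta$-chain in $C$. The joining pieces have duration bounded independently of $R$, so the chain is $\alpha$-good for large $R$.

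\smallskip\noindent
\emph{Step 2. There are $z$ and $L$ such that $\overline{\Orb(z)}$ contains no singularity and all segments of $\Orb(z)$ of duration $L$ are $2\alpha$-good.}

Take a small $\beta\in(0,1)$. As $C$ is compact and has no singularities,
\[
\kappa=\min_{x\in C}\dist(x,\phi_\beta(x))>0.
\]
Next take a small $\e$, and a shadowing constant $d\le\e$ for it. Repeating a chain from Step~1, we obtain a periodic $d$-pseudo orbit $g$ in $C$. Let $z$ and $h$ satisfy \eqref{eqSh}. For small $\e$, the set $\overline{\Orb(z)}$ contains no singularity.

As usual away from singularities (compare \cite{K}), $h$ almost preserves time:
\begin{equation}\label{eqTime}
|h(t+\tau)-h(t)-\tau|<\beta\qquad\text{for }t\in\R,\ 0\le\tau\le1.
\end{equation}
Otherwise, by continuity, $h(t+\tau)-h(t)=\tau\pm\beta$ for some such $t$ and $\tau$. Then $\phi_{h(t+\tau)}(z)$ is within $\e+d$ of $\phi_\tau(g(t))$. For small $\e$ it is also within $\kappa/2$ of $\phi_{\tau\pm\beta}(g(t))$, by uniform continuity of the flow. Once $\e+d<\kappa/2$, this contradicts the definition of $\kappa$.

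For $0\le\tau\le1$, the points $\phi_{h(t)+\tau}(z)$ and $g(t+\tau)$ are both close to $\phi_\tau(g(t))$. Together with \eqref{eqTime}, this gives
\[
\left|\int_{h(t)}^{h(t+1)}f(\phi_s(z))\,ds-\int_t^{t+1}f(g(s))\,ds\right|\le\beta(1+\max|f|)
\]
for all $t$, provided $\e$ is small enough in terms of $\beta$ and $f$. Sum this over consecutive unit intervals and use \eqref{eqTime} again. On all sufficiently long segments of $\Orb(z)$, the average of $f$ then differs from its average over a period of $g$ by $O(\beta)$, with a constant depending only on $f$. Each such segment also shadows a full period of $g$, so its Hausdorff distance from $C$ is less than $\alpha+\e$. For small $\beta$ and $\e$, this proves Step~2.

\smallskip\noindent
\emph{Step 3. Closing.}

Keep $z$ and $L$ fixed. There is a neighborhood $V$ of $\overline{\Orb(z)}$ such that, for all $Y$ close to $X$, every $Y$-segment of duration $L$ starting in $V$ is $3\alpha$-good. By Theorem~\ref{thm.closing}, some such $Y$, as close to $X$ as we wish, has a periodic orbit $\gamma\subset V$. The orbit $\gamma$ is the union of its segments of duration $L$, and
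\[
\int f\,d\mu_\gamma=\int\Big(\frac1L\int_0^Lf(\phi^Y_t(x))\,dt\Big)\,d\mu_\gamma(x).
\]
Hence $\gamma$ is $4\alpha$-good.
\end{proof}

\section{The proof of Lemma~\ref{lem.hyp}}\label{secHyp}

Let $C$ be a chain class without singularities. A periodic orbit of a star vector field is hyperbolic, so we may assume that $C$ is not a periodic orbit. Take $\eta$ and $T$ from Theorem~\ref{thm.Liao}.

Call a $\psi_t$-invariant splitting $N=E\oplus F$ \emph{dominated} if it satisfies \eqref{eqDom} with $X,E,F$ in place of $Y,N^s,N^u$. Recall that along any orbit such a splitting is determined by $\dim E$, and that a dominated splitting over $C$ with $\dim E$ constant is therefore continuous \cite[Appendix~B.1]{BDV}. We denote by $E_i\oplus F_i$ the dominated splitting over $C$ with $\dim E_i=i$, if there is one.

Let $\cM$ be the set of invariant probability measures on $C$, with the weak topology. For $0\le i\le n-1$, let $\cM_i$ consist of those $\mu\in\cM$ for which
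\begin{equation}\label{eqMi}
\int\log\|\psi_T|_{E_i}\|\,d\mu\le-\eta T,\qquad
\int\log m(\psi_T|_{F_i})\,d\mu\ge\eta T.
\end{equation}
If $E_i\oplus F_i$ does not exist, put $\cM_i=\emptyset$. The integrands are continuous, so each $\cM_i$ is closed.

\smallskip\noindent
\emph{The sets $\cM_i$ are disjoint.}
If $i<j$ and both splittings exist, then $E_j\cap F_i\ne0$ at every point, by dimension. So $\|\psi_T|_{E_j}\|\ge m(\psi_T|_{F_i})$ everywhere on $C$, and no measure satisfies \eqref{eqMi} for both $i$ and $j$.

\smallskip\noindent
\emph{The sets $\cM_i$ cover $\cM$.}
Given $\mu\in\cM$, take $Y_k$ and $\gamma_k$ from Lemma~\ref{lem.approx}. The periods of $\gamma_k$ tend to infinity, since otherwise $C$ would be a periodic orbit. Passing to a subsequence, we may assume that $\dim N^s=i$ on every $\gamma_k$.

Let $x_k\in\gamma_k$ tend to $x\in C$. Any limit of the pairs $(N^s(x_k),N^u(x_k))$, transported by $\psi_t$, satisfies \eqref{eqDom} along the orbit of $x$; in particular its two subspaces meet only in $0$. By uniqueness, $E_i\oplus F_i$ exists over $C$, and $N^s(x_k)\to E_i(x)$, $N^u(x_k)\to F_i(x)$ for every such sequence. Extend the integrands of \eqref{eqMi} continuously to $M$. On $\gamma_k$, their differences from the integrands of \eqref{eqInt} tend uniformly to zero. Since $\mu_{\gamma_k}\to\mu$, the inequalities \eqref{eqInt} give $\mu\in\cM_i$.

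\smallskip
The set $\cM$ is convex, hence connected. Therefore $\cM=\cM_i$ for a single $i$.

It remains to pass from measures to uniform estimates. Suppose $E_i\ne0$, and put $u(x)=\log\|\psi_T|_{E_i(x)}\|$. For all large $t$ and all $x\in C$,
\[
\frac1t\int_0^tu(\phi_s(x))\,ds\le-\frac{\eta T}2,
\]
since otherwise a limit of time averages would be an invariant measure violating \eqref{eqMi}. By submultiplicativity of the norm, there is a constant $K$ such that
\[
\log\|\psi_t|_{E_i(x)}\|\le K+\sum_{k=0}^{[t/T]-1}u(\phi_{s+kT}(x))\qquad\text{for }t\ge T,\ 0\le s\le T.
\]
Averaging over $s$, we get $\log\|\psi_t|_{E_i(x)}\|\le K-\frac12\eta T\,[t/T]$ for all large $t$. So $E_i$ is uniformly contracted. The same argument, with $1/m$ in place of the norm, shows that $F_i$ is uniformly expanded. Thus $C$ is hyperbolic. \qed

\end{document}
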